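\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rcap}{\mathsf{R}}
\newcommand{\Pcap}{\mathsf{P}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}

\begin{document}
\title[Symmetry and Boundary Rigidity]{Symmetry and Boundary Rigidity for Riemannian Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Riemannian domain of any dimension has zero scattering energy, in the sense of Hoisington and McGrath, exactly when it is a convex, rotationally symmetric ball. We then isolate the part of this energy which is determined by boundary distances, and classify the domains on which it vanishes. They are the convex geodesic balls whose concentric spheres have geodesic flows commuting with that of the boundary. In dimensions three and higher they may have no continuous symmetry, but all of them satisfy Michel's boundary rigidity conjecture.
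\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

This paper concerns what the angles between chords and the boundary of a domain reveal about its interior. Let $(\Sigma,g)$ be a smooth Riemannian manifold without boundary, of dimension $n\geq 2$, in which any two points are joined by exactly one geodesic, and suppose that this geodesic is minimizing. Write $r$ for the distance between $x$ and $y$, and $\Pcap:T_y\Sigma\to T_x\Sigma$ for parallel translation along the geodesic joining them. For a precompact domain $\Omega\subset\Sigma$ with smooth boundary and outward unit normal $\nu$, Hoisington and McGrath \cite{HM} defined the \emph{scattering energy}
\begin{equation}
\label{Eenergy}
\Ecal(\Omega):=\frac12\iint_{\partial\Omega\times\partial\Omega}|\nu_x-\Rcap\nu_y|^2\,dx\,dy,
\end{equation}
where $\Rcap v:=\Pcap v+2\langle v,\nabla_yr\rangle\nabla_xr$. They showed that on a surface it vanishes only for convex, rotationally symmetric domains. In higher dimensions they studied it in spaces of constant curvature. Our first result is that their characterization holds for arbitrary metrics in all dimensions.

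\begin{theorem}
\label{Tsym}
$\Ecal(\Omega)=0$ if and only if $\Omega$ is a strictly convex geodesic ball whose metric, in polar coordinates about its center, has the form $d\rho^2+f(\rho)^2g_{\Sph^{n-1}}$.
\end{theorem}

The component of $\nu_x-\Rcap\nu_y$ along the chord defines a smaller quantity, which we call the \emph{angular energy}:
\begin{equation}
\label{Eangular}
\Acal(\Omega):=\frac12\iint_{\partial\Omega\times\partial\Omega}\big(\langle\nu_x,\nabla_xr\rangle-\langle\nu_y,\nabla_yr\rangle\big)^2\,dx\,dy\ \leq\ \Ecal(\Omega).
\end{equation}
It vanishes when each chord meets $\partial\Omega$ at the same angle at both ends, and we then say that $\Omega$ is \emph{equiangular}. Parallel translation does not enter \eqref{Eangular}, and for a convex domain $\Acal(\Omega)$ can be computed from the distances between boundary points.

To describe the equiangular domains, write the metric of a geodesic ball of radius $R$ as $d\rho^2+g_\rho$, and let $h_\rho:T^*\Sph^{n-1}\to\R$ be the squared norm dual to $g_\rho$. Thus $h_\rho$ generates the geodesic flow of the sphere of radius $\rho$.

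\begin{theorem}
\label{Tequi}
$\Acal(\Omega)=0$ if and only if $\Omega$ is a strictly convex geodesic ball for which the Poisson brackets satisfy
\begin{equation}
\label{Ecommute}
\{h_\rho,h_R\}=0\qquad\text{for all }\rho\in(0,R].
\end{equation}
\end{theorem}

When $n=2$, condition \eqref{Ecommute} forces rotational symmetry. In higher dimensions it is much weaker, so Theorem \ref{Tsym} is false with $\Acal$ in place of $\Ecal$.

\begin{theorem}
\label{Texamples}
Let $n\geq3$. Every ball in Euclidean or hyperbolic $n$-space has arbitrarily $C^\infty$-small, compactly supported perturbations which are equiangular and have an isometry group of order two.
\end{theorem}

Hoisington and McGrath asked whether some modification of $\Ecal$ has applications to boundary rigidity. The angular energy has one. Recall that a compact manifold is \emph{simple} if its boundary is strictly convex and it has neither trapped geodesics nor conjugate points. We will see that the closure of an equiangular domain is simple.

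\begin{theorem}
\label{Tmichel}
Suppose that $\Acal(\Omega)=0$, and let $g'$ be a smooth simple metric on $\overline\Omega$ with the same boundary distance function as $g$. Then $g$ and $g'$ are isometric by a diffeomorphism which fixes $\partial\Omega$ pointwise.
\end{theorem}

Michel \cite{Michel} conjectured this conclusion for every simple metric. Pestov--Uhlmann \cite{PU} proved it for surfaces. Stefanov--Uhlmann--Vasy \cite{SUV} proved it for $n\geq3$ in the presence of a strictly convex foliation, which a simple manifold need not have \cite{Amar,Lam}. Theorem \ref{Tmichel} assumes neither a convex foliation nor a Killing field. It is nevertheless a special case: we do not settle Michel's conjecture, and our argument depends on \eqref{Ecommute}.

The proof for surfaces in \cite{HM} shows that the boundary distance function is invariant under rotations of the boundary, and then applies \cite{PU}. For $n\geq 3$ there is at first no group acting on the boundary. We use instead the fact that the angle of incidence is a conserved quantity which is quadratic in the velocity. The recent solution of the tensor tomography problem on simple manifolds \cite{TT}, announced by Paternain, extends this quantity to a Killing tensor. That theorem is the one deep result on which we rely. The Killing tensor confines the $h_\rho$ to a finite-dimensional space, and Theorems \ref{Tsym} and \ref{Tmichel} then reduce to systems of Abel equations. This use of Abel equations goes back to Herglotz \cite{Herglotz} for rotationally symmetric metrics, and our comparison of two geodesic flows is a form of the identity of Stefanov--Uhlmann \cite{SU}. Euclidean domains with the equal-angle property for a single angle have been studied by Gutkin \cite{Gutkin} and Bialy \cite{Bialy}.

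The main inequality of \cite{HM} bounds $\Ecal$ by an isoperimetric deficit. We do not obtain such a bound in all dimensions. In Proposition \ref{Pfour} we record one for $\Acal$ in dimension four, by keeping a remainder in Croke's argument \cite{Croke}.

\subsection*{Notation and Conventions}
A domain is \emph{strictly convex} if its closure contains the geodesic between any two of its points and its boundary has positive definite second fundamental form. Geodesics have unit speed. We identify symmetric $2$-tensors with fiberwise quadratic functions on the tangent or cotangent bundle. For a function $F$ on a cotangent bundle, $X_F$ is the Hamiltonian vector field of $F/2$. A \emph{Killing tensor} is a symmetric $2$-tensor which is constant along the geodesic flow. On a connected manifold a Killing tensor is determined by a finite jet at one point \cite{HaMa}. Hence these tensors form a finite-dimensional space, and one which vanishes on an open set vanishes identically.

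\section{Proof of Theorem \ref{Tequi}}
\label{Sequi}

Each geodesic segment in $\Sigma$ extends to a longer minimizing segment, so $\Sigma$ has no conjugate points. Since geodesics minimize, each maximal geodesic leaves every compact set in both directions. By continuity, $\Acal(\Omega)=0$ if and only if
\begin{equation}
\label{Eangles}
\langle\nu,\dot\gamma(s)\rangle+\langle\nu,\dot\gamma(t)\rangle=0
\end{equation}
whenever a geodesic $\gamma$ meets $\partial\Omega$ at two times $s<t$.

\begin{lemma}
\label{Lconvex}
If $\Acal(\Omega)=0$, then $\Omega$ is strictly convex and $\overline\Omega$ is simple.
\end{lemma}

\begin{proof}
The first step follows \cite{HM}. If a geodesic meets $\partial\Omega$ three times, then \eqref{Eangles}, applied to each pair of times, shows that all three intersections are tangential. Suppose the segment between $p,q\in\Omega$ leaves $\overline\Omega$. By Sard's theorem we may move $q$ slightly so that the ray from $p$ through $q$ is transverse to $\partial\Omega$. This ray exits $\Omega$, reenters, and exits again, which is impossible. By approximation, segments between points of $\overline\Omega$ also stay in $\overline\Omega$.

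Let $b$ be the signed distance to $\partial\Omega$, negative in $\Omega$, and let $v$ be a unit vector tangent to $\partial\Omega$ at $x$. Take chords $\gamma:[0,\ell]\to\overline\Omega$ from $x$ to nearby boundary points, with $\ell\to0$ and $\dot\gamma(0)\to v$. The function $\phi=b\circ\gamma$ is nonpositive and vanishes at both ends. So $\phi''\geq0$ somewhere, and in the limit $\nabla^2b(v,v)\geq0$. By \eqref{Eangles} and Taylor's formula,
\[
0=\phi'(0)+\phi'(\ell)=\tfrac16\ell^2\phi'''(0)+O(\ell^3),
\]
and therefore $\nabla^3b(v,v,v)=0$.

Now let $\sigma$ be a geodesic of $\partial\Omega$. Its acceleration in $\Sigma$ is a multiple of $\nabla b$, which lies in the kernel of $\nabla^2b$. Thus
\[
\tfrac{d}{ds}\nabla^2b(\dot\sigma,\dot\sigma)=\nabla^3b(\dot\sigma,\dot\sigma,\dot\sigma)=0.
\]
If the constant $\nabla^2b(\dot\sigma,\dot\sigma)$ were zero, $\sigma$ would be a geodesic of $\Sigma$ remaining in a compact set for all time. Hence it is positive.
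\end{proof}

We will use the following result with $m=3$. Here $d^s$ denotes the symmetrized covariant derivative.

\begin{theorem}[{\cite[Theorem 1.1]{TT}}]
\label{Ttomo}
Let $M$ be a smooth simple manifold and $F$ a smooth symmetric $m$-tensor on $M$, with $m\geq1$. If $\int F(\dot\gamma,\dots,\dot\gamma)\,dt=0$ for every maximal geodesic $\gamma$, then $F=d^sP$ for a smooth symmetric $(m-1)$-tensor $P$ which vanishes on $\partial M$.
\end{theorem}

\begin{prop}
\label{Pball}
A simple manifold $M$ whose maximal geodesics satisfy \eqref{Eangles} is a geodesic ball satisfying \eqref{Ecommute}.
\end{prop}

\begin{proof}
Choose a smooth symmetric $2$-tensor $K_0$ on $M$ such that $K_0(v,v)=|v|^2-\langle v,\nu\rangle^2$ along $\partial M$. The integral of $d^sK_0$ over a maximal geodesic is the difference between the values of $K_0(\dot\gamma,\dot\gamma)$ at its ends, which is zero by \eqref{Eangles}. Theorem \ref{Ttomo} gives $d^sK_0=d^sP$ with $P|_{\partial M}=0$. Then $K:=K_0-P$ is a Killing tensor. For a unit vector $v$,
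\begin{equation}
\label{EK}
K(v,v)=\sin^2\alpha,
\end{equation}
where $\alpha$ is the angle which the geodesic through $v$ makes with the normal line at either end. In particular $K$ is positive semidefinite, and the unit vectors in its kernel are exactly the velocities of the chords normal to $\partial M$.

Let $o$ be the midpoint of one normal chord, and let $2R$ be the length of this chord. For a unit vector $v\in T_oM$, let $\tau(v)$ be the time at which the geodesic in the direction $v$ reaches $\partial M$. This function is smooth. By the first variation formula and \eqref{EK}, its critical set is the unit sphere of the linear subspace $\ker K_o$. If this subspace is a line, then $\tau=R$ at both critical points, by the choice of $o$. Otherwise the critical set is a connected manifold, on which $\tau$ is constant and hence equal to $R$. In both cases $\max\tau=\min\tau=R$. Thus $M$ is the geodesic ball of radius $R$ about $o$.

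Use coordinates $(\rho,\eta,z)$ on $T^*(M\setminus\{o\})$, where $\eta$ is dual to $\rho$ and $z\in T^*\Sph^{n-1}$. The geodesic flow is generated by $H=\eta^2+h_\rho(z)$:
\begin{equation}
\label{Eflow}
\dot\rho=\eta,\qquad\dot\eta=-\tfrac12\partial_\rho h_\rho(z),\qquad\dot z=X_{h_\rho}(z).
\end{equation}
Since $\partial_\rho\in\ker K$, the function $K=k_\rho(z)$ does not depend on $\eta$. It is conserved, so
\[
\eta\,\partial_\rho k_\rho+X_{h_\rho}k_\rho=0
\]
for every $\eta$. Both terms therefore vanish. The first gives $k_\rho=k_R=h_R$, and the second then gives \eqref{Ecommute}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tequi}]
One direction follows from Lemma \ref{Lconvex} and Proposition \ref{Pball}. Conversely, \eqref{Ecommute} and \eqref{Eflow} show that $h_R(z)$ is constant along each chord which avoids the center. At the boundary $h_R(z)=1-\langle\nu,\dot\gamma\rangle^2$, and by convexity $\langle\nu,\dot\gamma\rangle$ has opposite signs at the two ends. This proves \eqref{Eangles} for such chords, and it is clear for chords through the center.
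\end{proof}

For a ball satisfying \eqref{Ecommute}, let $\Vcal$ denote the space of Killing tensors of $(\Sph^{n-1},g_R)$, regarded as functions on $T^*\Sph^{n-1}$. Then $\rho\mapsto h_\rho$ is a smooth curve in the finite-dimensional space $\Vcal$, and so $\partial_\rho h_\rho\in\Vcal$ as well.

\section{Domains with Zero Scattering Energy}
\label{Ssym}

We prove Theorem \ref{Tsym} by working inward from the boundary. Each step uses the following uniqueness statement, which we formulate so that it also applies in Section \ref{Smichel}.

\begin{lemma}
\label{Label}
Let $\Wcal$ be a finite-dimensional vector space, let $u:(a-\varepsilon,a]\to\Wcal$ be smooth, and put $U(\rho)=\int_a^\rho u$. For $1\leq j\leq N$, let $\rho_j(s,t)\in\R$ and $F_j(s,t),G_j(s,t)\in\Wcal^*$ be smooth near $(a,0)$. Suppose that:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $\rho_j(s,0)=s$, $\partial_t\rho_j(s,0)=0$ and $\partial_t^2\rho_j(a,0)>0$.
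\item The functionals $F_j(a,0)$ span $\Wcal^*$.
\item For each $j$ and all $s<a$ close to $a$,
\[
\int_{I_j(s)}\Big(F_j(s,t)\,u(\rho_j(s,t))+G_j(s,t)\,U(\rho_j(s,t))\Big)\,dt=0,
\]
where $I_j(s)$ is the short interval about $t=0$ on which $\rho_j(s,t)\leq a$.
\end{enumerate}
Then $u$ vanishes near $a$.
\end{lemma}

\begin{proof}
By (i), there is a smooth change of variable $t=t_j(s,\sigma)$, with $t_j(s,0)=0$ and $\partial_\sigma t_j>0$, for which $\rho_j=s+\sigma^2$. Only the parts of $F_j\,\partial_\sigma t_j$ and $G_j\,\partial_\sigma t_j$ which are even in $\sigma$ contribute to (iii). By Whitney's theorem on even functions, these are smooth functions $A_j(s,\rho)$ and $C_j(s,\rho)$ of $s$ and $\rho=s+\sigma^2$. Thus
\[
\int_s^a\frac{A_j(s,\rho)u(\rho)+C_j(s,\rho)U(\rho)}{\sqrt{\rho-s}}\,d\rho=0 .
\]
Substitute $U(\rho)=-\int_\rho^au$ and exchange the order of integration. This removes the second term and replaces $A_j(s,\rho)$ by
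\[
A_j(s,\rho)-(\rho-s)\int_0^1C_j\big(s,s+\lambda(\rho-s)\big)\frac{d\lambda}{\sqrt\lambda},
\]
which is smooth and is a positive multiple of $F_j(s,0)$ when $\rho=s$. By (ii), we may take linear combinations of these equations, with coefficients smooth in $s$, to obtain
\[
\int_s^a\frac{A(s,\rho)u(\rho)}{\sqrt{\rho-s}}\,d\rho=0,
\]
where $A(s,\rho)\in\operatorname{End}\Wcal$ is smooth and $A(s,s)=\mathrm{Id}$. Multiply by $(s-x)^{-1/2}$ and integrate over $x<s<a$. The result is $\int_x^aB(x,\rho)u(\rho)\,d\rho=0$, where
\[
B(x,\rho)=\int_0^1\frac{A(x+\lambda(\rho-x),\rho)}{\sqrt{\lambda(1-\lambda)}}\,d\lambda
\]
is smooth and $B(x,x)=\pi\,\mathrm{Id}$. Differentiation gives
\[
\pi u(x)=\int_x^a\partial_xB(x,\rho)u(\rho)\,d\rho,
\]
and Gronwall's inequality shows that $u=0$ near $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsym}]
In a convex, rotationally symmetric ball, two boundary points lie in a totally geodesic disk through the center. This disk contains their chord, is tangent to both normals, and has a reflection exchanging the two points. Hence $\nu_x=\Rcap\nu_y$, as observed in \cite{HM} for $n=2$.

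Suppose conversely that $\Ecal(\Omega)=0$. By Theorem \ref{Tequi}, $\Omega$ is a strictly convex geodesic ball and $h_\rho\in\Vcal$. Let $\gamma$ be a chord which avoids the center. It is nowhere radial, so we may write
\[
\dot\gamma=\cos\beta\,\partial_\rho+\sin\beta\,e,\qquad Y:=\sin\beta\,\partial_\rho-\cos\beta\,e,
\]
where $\sin\beta>0$ and $e$ is a unit vector orthogonal to $\partial_\rho$. The component of $\partial_\rho$ orthogonal to $\dot\gamma$ is $\sin\beta\,Y$. Since $\Rcap=\Pcap$ on vectors orthogonal to the chord, the equation $\nu_x=\Rcap\nu_y$ implies that the values of $Y$ at the two ends are parallel translates of each other. For every parallel field $E$ along $\gamma$ we therefore have
\begin{equation}
\label{Eholonomy}
\int\langle\nabla_{\dot\gamma}Y,E\rangle\,dt=0 .
\end{equation}

Let $S=\nabla\partial_\rho$ be the shape operator of the concentric spheres. Differentiating $\sin\beta\,Y=\partial_\rho-\cos\beta\,\dot\gamma$, and using that $\nabla_{\dot\gamma}Y$ is orthogonal to both $Y$ and $\dot\gamma$, we find
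\begin{equation}
\label{EY}
\nabla_{\dot\gamma}Y=Se-\langle Se,e\rangle e .
\end{equation}
For $k\in\Vcal$, let $k^\rho$ be the endomorphism of $T\Sph^{n-1}$ obtained by lowering an index with $g_\rho$, and set $T_\rho(k,e):=k^\rho e-\langle k^\rho e,e\rangle e$. Since $S=-\frac12(\partial_\rho h_\rho)^\rho$, the right side of \eqref{EY} equals $-\frac12T_\rho(\partial_\rho h_\rho,e)$. Note that $T_\rho(h_\rho,e)=0$.

Let $a$ be the infimum of the $s\in(0,R]$ such that $h_\rho$ is a constant multiple of $h_R$ for every $\rho\in[s,R]$. Suppose that $a>0$.

We first check that the spheres of radius $\rho\in[a,R]$ have $S>0$. If $a=R$, this is the strict convexity of $\Omega$. If $a<R$, the metric on this shell is $d\rho^2+f(\rho)^2g_R$, with $f'(R)>0$. A zero of $f'$ would give a totally geodesic sphere and hence a trapped geodesic, so $f'>0$ on $[a,R]$. By continuity, $S>0$ for $\rho\geq a-\varepsilon$. It follows that a geodesic tangent to the sphere of radius $s\in(a-\varepsilon,a)$ moves monotonically outward in both directions. In particular it meets $\{\rho\leq a\}$ in a single short interval.

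Choose a complement $\Wcal$ to $\R h_a$ in $\Vcal$. For $\rho$ near $a$ we can write
\[
\partial_\rho h_\rho=\lambda(\rho)h_\rho+u(\rho),\qquad u(\rho)\in\Wcal,
\]
with $\lambda$ and $u$ smooth. The field $Y$ is parallel where $\rho>a$. For the geodesics just described, \eqref{Eholonomy} thus becomes
\begin{equation}
\label{Eabel1}
\int_{\{\rho(t)\leq a\}}\big\langle T_{\rho(t)}\big(u(\rho(t)),e(t)\big),E(t)\big\rangle\,dt=0 .
\end{equation}

Suppose $k\in\Wcal$ satisfies $T_a(k,e)=0$ for every unit vector $e$ tangent to the sphere of radius $a$. Then every vector is an eigenvector of $k^a$, so $k=\varphi h_a$ for a function $\varphi$ on $\Sph^{n-1}$. As $h_a$ is a constant multiple of $h_R$ and $k\in\Vcal$, the function $\varphi$ is constant along the geodesics of $g_R$. Hence $\varphi$ is constant, and $k=0$. Consequently there are finitely many pairs $(e_j,E_j)$ for which the functionals $k\mapsto\langle T_a(k,e_j),E_j\rangle$ span $\Wcal^*$.

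Regard $e_j$ and $E_j$ as vectors tangent to $\Sph^{n-1}$. Apply \eqref{Eabel1} to the geodesic tangent to the sphere of radius $s$ in the direction $e_j$, and to the parallel field with initial value $E_j$. Lemma \ref{Label}, with $G_j=0$, shows that $u=0$ on an interval to the left of $a$. On that interval $h_\rho$ is a constant multiple of $h_a$, contrary to the definition of $a$.

Therefore $a=0$ and $g_\rho=f(\rho)^2g_R$ for all $\rho$. Since $\rho^{-2}g_\rho\to g_{\Sph^{n-1}}$ as $\rho\to0$, the metric $g_R$ is a constant multiple of $g_{\Sph^{n-1}}$.
\end{proof}

\section{Proof of Theorem \ref{Tmichel}}
\label{Smichel}

For a general equiangular ball we do not show that the concentric spheres are convex. The Killing tensor instead provides one good tangent geodesic at each radius. This is enough, because $\Vcal$ is finite-dimensional.

\begin{lemma}
\label{Lgraze}
Let $M$ be a simple geodesic ball satisfying \eqref{Ecommute}, and let $0<a<R$. There is a maximal geodesic along which $\rho(0)=a$, $\dot\rho(0)=0$, $\ddot\rho(0)>0$, and $\rho(t)>a$ for all $t\neq0$.
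\end{lemma}

\begin{proof}
Let $c$ be the maximum of $h_R$ on $\{h_a=1\}$, and put $Z=\{h_a=1,\ h_R=c\}$. Since $h_R\leq c\,h_a$ everywhere, we have $X_{h_R}=cX_{h_a}$ on $Z$. Write $k=\partial_\rho h_\rho|_{\rho=a}\in\Vcal$.

Consider the solution of \eqref{Eflow} starting at $(a,0,z_0)$, where $z_0\in Z$. Along it $H=1$ and $h_R=c>0$, so it avoids the center. At any time $t$ with $\rho(t)=a$, we have $\eta^2=1-h_a(z)\leq0$. Thus $\eta(t)=0$ and $z(t)\in Z$.

We claim that $k(z(t))\neq0$ at each such time. The flow of $c^{-1}X_{h_R}$ preserves $Z$ and $k$, and on $Z$ it agrees with the flow of $X_{h_a}$. If $k(z(t))=0$, its orbit through $z(t)$, together with $\rho\equiv a$ and $\eta\equiv0$, would solve \eqref{Eflow} for all time. This would be a trapped geodesic.

By the claim and \eqref{Eflow}, every zero of $\rho-a$ is a nondegenerate critical point. So $\rho-a$ does not change sign. The geodesic reaches $\rho=R$, and therefore $\rho\geq a$ throughout and $\ddot\rho(0)>0$.

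Finally, the vector field $X_{h_R}-cX_H$ on $T^*(M\setminus\{o\})$ is invariant under the geodesic flow, so it projects to a Jacobi field along our geodesic. Whenever $\rho(t)=a$, it equals the nonzero vertical vector $\frac c2k(z(t))\,\partial_\eta$. The Jacobi field is thus nontrivial and vanishes at all these times. As $M$ has no conjugate points, there is only one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmichel}]
For a simple metric, the boundary distance function determines the metric induced on the boundary. It also determines the length of the geodesic from $x$ to $y$, and the tangential parts $-d_xr$ and $d_yr$ of its initial and final covectors. Hence $g'$ satisfies \eqref{Eangles}. By Proposition \ref{Pball}, both metrics are geodesic balls. They have the same radius $R$, which is half the largest boundary distance.

In each ball, label the radial geodesics by their endpoints on $\partial\Omega$. This identifies both punctured balls with $(0,R]\times\partial\Omega$, with Hamiltonians
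\[
H=\eta^2+h_\rho(z),\qquad H'=\eta^2+h'_\rho(z).
\]
Since $h_R=h'_R$, both $h_\rho$ and $h'_\rho$ lie in the same space $\Vcal$. Extend these curves smoothly a little beyond $\rho=R$, and let $\Phi_t$ and $\Phi'_t$ be the two flows. Orbits with the same initial unit covector over the boundary exit at the same time and with the same covector.

Put $U(\rho)=h_\rho-h'_\rho$ and $u=\partial_\rho U$. Let $a$ be the infimum of the $s\in(0,R]$ for which $U=0$ on $[s,R]$, and suppose $a>0$. If $a<R$, let $(a,0,z_0)$ be the initial covector of the geodesic in Lemma \ref{Lgraze}. If $a=R$, let $z_0$ be any unit covector. For $s<a$ near $a$ and $z$ near $z_0$, set
\[
\zeta_{s,z}=\big(s,\,0,\,z/\sqrt{h_s(z)}\big).
\]
The maximal $g$-geodesic through $\zeta_{s,z}$ meets $\{\rho\leq a\}$ only in a short interval $[t_-,t_+]$ about $0$, on which $\ddot\rho>0$. This follows from Lemma \ref{Lgraze} and continuity if $a<R$, and from strict convexity if $a=R$.

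The $g'$-geodesic with the same entry covector agrees with this one up to time $t_-$, because $H=H'$ where $\rho\geq a$. Following both backward from their common exit, they also agree from time $t_+$ on. Therefore the curve $t\mapsto\Phi'_{-t}\Phi_t(\zeta_{s,z})$ takes the same value at $t_-$ and $t_+$. Integrating the derivative of its $\eta$-coordinate gives
\begin{equation}
\label{Eabel2}
\int_{t_-}^{t_+}d(\eta\circ\Phi'_{-t})\big(X_H-X_{H'}\big)\big|_{\Phi_t(\zeta_{s,z})}\,dt=0 .
\end{equation}
By \eqref{Eflow},
\[
X_H-X_{H'}=-\tfrac12u(\rho)\,\partial_\eta+X_{U(\rho)},
\]
which is linear in $u(\rho),U(\rho)\in\Vcal$. So for fixed $z$, equation \eqref{Eabel2} has the form required in Lemma \ref{Label}(iii), with $\Wcal=\Vcal$ and
\[
F(a,0)\,k=-\frac{k(z)}{2h_a(z)}.
\]

An element of $\Vcal$ which vanishes near $z_0$ vanishes on the entire fibers over an open subset of $\partial\Omega$, since it is quadratic on them. Being a Killing tensor, it is then zero. Hence the evaluations at finitely many points $z_j$ near $z_0$ span $\Vcal^*$. Lemma \ref{Label} now gives $u=0$, and so $U=0$, on an interval to the left of $a$. This contradicts the definition of $a$.

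Thus $h_\rho=h'_\rho$ for all $\rho$, and our identification of the punctured balls is an isometry fixing the boundary. It extends over the centers as a distance-preserving map, which is smooth by the Myers--Steenrod theorem.
\end{proof}

\section{Equiangular Domains without Continuous Symmetry}
\label{Sexamples}

Regard $z\in T^*\Sph^{n-1}$ as a pair of orthogonal vectors $(\theta,p)$ in $\R^n$ with $|\theta|=1$, and let $L=\theta\wedge p\in\Lambda^2\R^n$ be its angular momentum. The function $|L|^2$ generates the round geodesic flow, and so it commutes with each component of $L$.

\begin{proof}[Proof of Theorem \ref{Texamples}]
Let $f(\rho)$ be $\rho$ or $\sinh\rho$. Choose a smooth curve $B_\rho$ of quadratic forms on $\Lambda^2\R^n$, compactly supported in $(0,R)$, whose values span the space of all such forms. Define a metric by
\[
h_\rho=f(\rho)^{-2}|L|^2+\varepsilon B_\rho(L).
\]
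Simplicity is an open condition. For small $\varepsilon$ the ball of radius $2R$ is therefore simple, and we take its interior as $\Sigma$. The metric is unchanged for $\rho\geq R$ and near $\rho=R$, so $\Omega=\{\rho<R\}$ is strictly convex. Since $h_R$ is a multiple of $|L|^2$, condition \eqref{Ecommute} holds, and $\Acal(\Omega)=0$.

An isometry of $\Omega$ fixes the center, which is the only point at distance $R$ from the boundary. In normal coordinates it is thus an element $Q\in O(n)$ preserving each $h_\rho$. By the choice of $B_\rho$, every quadratic form takes the same value at $QL$ and $L$, for every decomposable $L$. Hence $QL=\pm L$, and $Q$ preserves every $2$-plane. When $n\geq3$ each line is an intersection of two planes, so $Q=\pm\mathrm{Id}$. Both of these maps preserve $L$ and are isometries.
\end{proof}

\begin{remark}
Letting $\rho\to0$ in $\{\rho^2h_\rho,h_R\}=0$ shows that, for any equiangular domain, $h_R$ is a Killing tensor of the round sphere. By \cite{Thompson}, $h_R=B(L)$ for a quadratic form $B$ on $\Lambda^2\R^n$. The possible boundary metrics therefore lie in a finite-dimensional family, although the interior metrics do not.
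\end{remark}

\section{Dimension Four}
\label{Sfour}

We finish by noting that the angular energy appears as a remainder in Croke's proof of the four-dimensional isoperimetric inequality \cite{Croke}. We arrange that proof as a pointwise estimate on pairs of boundary points, in the manner of Kloeckner--Kuperberg \cite{KK}.

\begin{prop}
\label{Pfour}
Let $\Omega$ be a strictly convex domain, with volume $V$ and boundary area $A$, in a complete, simply connected $4$-manifold of nonpositive sectional curvature. Then
\[
A^4-128\pi^2V^3\geq\tfrac12A^2\,\Acal(\Omega).
\]
Both sides vanish for Euclidean balls.
\end{prop}

\begin{proof}
For distinct $x,y\in\partial\Omega$, put $a=\langle\nu_x,\nabla_xr\rangle$ and $b=\langle\nu_y,\nabla_yr\rangle$. Both lie in $(0,1]$. Let $J$ be the volume density at $y$ in polar coordinates about $x$. By Rauch's theorem, $q:=r^3/J\leq1$. The Liouville measure on chords is $(ab/J)\,dx\,dy$. Santal\'o's formula, and integration over the hemisphere of inward directions, give
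\[
\iint r\,\frac{ab}{J}\,dx\,dy=2\pi^2V,\qquad\iint(a+b)\frac{ab}{J}\,dx\,dy=\frac{\pi^2}{2}A .
\]
With $t=8V/(Ar)$, it follows that
\[
A^2-\frac{128\pi^2V^3}{A^2}=\iint\Big(1+q\,ab\big((a+b)t^3-3t^2\big)\Big)\,dx\,dy .
\]
For $t>0$ we have $(a+b)t^3-3t^2\geq-4/(a+b)^2$. The integrand is therefore at least
\[
1-\frac{4ab}{(a+b)^2}=\frac{(a-b)^2}{(a+b)^2}\geq\frac14(a-b)^2 .\qedhere
\]
\end{proof}

\end{document}
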